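# A short proof of the prevalence theorem for multistationarity and absolute concentration robustness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joshi, Kaihnsa, Nguyen and Shiu described when a random reversible bimolecular reaction network is multistationary and when it has absolute concentration robustness (ACR). We give a short proof of their theorem. Beyond elementary probability and linear algebra, it uses only the implicit function theorem and Brouwer's fixed point theorem. The same argument closes the gap between their two dense regimes and gives the sharp threshold for the loss of ACR. We also show that their clause on deficiency zero is false on part of its stated range, and we replace it by the exact result.

## 1. Introduction

### Definitions

The *complexes* on species $X_1,\dots,X_n$ are $0$, $X_i$, $2X_i$ and $X_i+X_j$, viewed as vectors in $\mathbb Z^n$. A *network* is a graph on the complexes. Each edge $y\rightleftharpoons y'$ stands for the two reactions $y\to y'$ and $y'\to y$. Rate constants $\kappa$ define the mass-action vector field
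$$f(x)=\sum_{y\to y'}\kappa_{y\to y'}\,x^y\,(y'-y),\qquad x^y=\prod_i x_i^{y_i}.$$
Let $S$ be the span of the *reaction vectors* $y'-y$. A *steady state* will mean a zero of $f$ in $\mathbb R^n_{>0}$. It is *nondegenerate* if the Jacobian of $f$ there maps $S$ onto $S$.

- A network is *(nondegenerately) multistationary* if, for some $\kappa>0$, it has distinct (nondegenerate) steady states $u,v$ with $u-v\in S$.
- It has *unconditional ACR in $X_i$* if, for every $\kappa>0$, steady states exist and all have the same $i$-th coordinate.
- Its *deficiency* is $\delta=\#\text{vertices}-\#\text{components}-\dim S$.

Let $|y|$ be the number of distinct species in $y$. In the *type-homogeneous stochastic block model* $G_n$ of [8], each edge $e=(y\rightleftharpoons y')$ is present independently with probability $\min(1,w_e)$, where
$$w_e=n^{4-|y|-|y'|}p_n=\lambda\, n^{1-|y|-|y'|},\qquad \lambda:=n^3p_n .$$
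We call $0\rightleftharpoons X_i$ and $0\rightleftharpoons 2X_i$ the two *flows* of $X_i$. Each has $w_e=\lambda$. We write $a\ll b$ for $a/b\to0$, and "w.h.p." for "with probability tending to 1".

### The result

**Theorem.** *Let $c(n)\to\infty$.*

**(i)** *If $n^{-4}\ll p_n\ll n^{-10/3}$, then w.h.p. $G_n$ is not multistationary and has unconditional ACR in some species. Moreover, w.h.p. its deficiency equals the number of species that have both flows, and*
$$\mathbb P(\delta=0)=\exp(-n^7p_n^2)+o(1).$$

**(ii)** *If $1\ll n^3p_n\le\frac2{17}\log n-c(n)$, then w.h.p. $G_n$ is nondegenerately multistationary and has unconditional ACR in some species.*

**(iii)** *If $n^3p_n\ge\frac2{17}\log n+c(n)$, then w.h.p. $G_n$ is nondegenerately multistationary and has unconditional ACR in no species.*

### Previous work

The best previous result is the main theorem of Joshi, Kaihnsa, Nguyen and Shiu [8, §4.2]. It states:

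- part (i), with "deficiency zero w.h.p." in place of our second sentence;
- part (ii) exactly as above;
- part (iii) under the stronger hypothesis $p_n\ge\frac{\log(n-2)+c(n)}{n^2(n-2)}$.

I know of no other proof of it. The sequel [10] concerns the smallest networks in which the two properties coexist. Peng, Deng, Zou and Li [11] show that in a weakly reversible network, ACR in $X_i$ forces $X_i\in S$. That gives no information in (iii), where $S=\mathbb R^n$.

### What is new

**A simpler proof.** No theorem about reaction networks or random graphs is assumed here. The table compares the two proofs.

| Step | In [8] | Here |
|---|---|---|
| Sparse regime | The threshold theorem of [1], the deficiency zero theorem, and an ACR theorem from [7] | First moments and linear algebra |
| Multistationarity | A three-species motif, a second-moment computation, and a lifting theorem from [9] | A two-species motif, found one edge at a time |
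| Loss of ACR | Gluing the motif to a spanning tree, the Erdős–Rényi connectivity theorem, and a second moment over triples with three cases | One perturbation lemma and a union bound |
| ACR in the window | A second moment with exact inclusion–exclusion counts, and the existence theorem of [3] | A second moment with a single overlap bound, and Brouwer's theorem |

The main new step is Lemma 2. Once two steady states differ in some species, switching on one weak reaction makes them differ in the neighbouring species too.

**A sharp threshold.** Part (iii) lowers the constant in front of $\log n$ from $1$ to $2/17$, which matches (ii).

**A correction.** The deficiency-zero clause of [8] is false as stated. By (i), within the sparse regime it holds exactly when $p_n\ll n^{-7/2}$. For example, at $p_n=n^{-3.4}$ about $n^{0.2}$ species have both flows, and $X_i\rightleftharpoons0\rightleftharpoons2X_i$ has deficiency one. The clause was imported from [1], whose model groups $2X_i$ with $X_i+X_j$ rather than with $X_i$. For that model our argument does give deficiency zero on the whole range (see the end of §3). Every other assertion of the theorem of [8] is proved here on its full range.

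**Borrowed ideas.** Continuing nondegenerate steady states while adding weak reactions is the standard inheritance technique [2, 9]. Our motif is that of [8] with one species deleted. Obtaining ACR from a decoupled species is also the idea of [8]. The logarithm argument in §3 goes back to Horn and Jackson [6], and the union bound over cuts is classical [4, 5].

## 2. Preliminaries

Throughout, $n$ is large. The *weight* of a set $F$ of possible edges is $w(F)=\sum_{e\in F}w_e$. Since $1-\min(1,w)\le e^{-w}$,
$$\mathbb P(\text{no edge of }F\text{ is present})\le e^{-w(F)}.\tag{1}$$

Call an edge *proper* if no species occurs on both sides. The reaction vector of a proper edge is nonzero in exactly the species of that edge.

An edge with $s$ species has weight $\lambda n^{1-s}$ if it is proper, and at most $\lambda n^{-s}$ otherwise. Here $s\le4$, and a given set of species carries only boundedly many edges. Summing over sets of species gives
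$$
\begin{aligned}
w(\text{edges containing a given species})&=O(\lambda),\\
w(\text{edges containing two given species})&=O(\lambda/n),\\
w(\text{improper edges containing a given species})&=O(\lambda/n).
\end{aligned}\tag{2}
$$

The proper edges with one species are the flows. With $a,b\in\{1,2\}$, the other proper edges are:

- five on each pair of species: $0\rightleftharpoons X_i+X_j$ and $aX_i\rightleftharpoons bX_j$;
- six on each triple, of the form $aX_i\rightleftharpoons X_j+X_k$;
- three on each quadruple, of the form $X_i+X_j\rightleftharpoons X_k+X_l$.

So the proper edges that join a given species to one or more of $t$ given other species have total weight
$$m(t)=\lambda\left(\frac{5t}{n}+\frac{6}{n^2}\binom t2+\frac3{n^3}\binom t3\right).$$
Since $5+3+\frac12=\frac{17}2$,
$$\frac{17}2\,\lambda\left(\frac{t-2}{n}\right)^3\le m(t)\le\frac{17}2\,\lambda\qquad(2\le t<n).\tag{3}$$

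Finally, call $X_i$ *isolated* if it occurs in both of its flows and in no other edge of the network. Then
$$f_i(x)=\alpha-\beta x_i-\gamma x_i^2\quad\text{with }\alpha,\beta,\gamma>0,\tag{4}$$
and this quadratic has exactly one positive root.

## 3. The sparse regime: proof of (i)

Here $n^{-1}\ll\lambda\ll n^{-1/3}$. By (1), (2) and Markov's inequality, the following hold w.h.p.

**(A)** *Some flow is present.* This fails with probability at most $e^{-2n\lambda}$.

**(B)** *Each edge shares a species with at most one other edge.* The expected number of offending triples of edges is $O(n\lambda)\cdot O(\lambda)^2=O(n\lambda^3)$.

**(C)** *Every edge is proper, and no two edges share two species.* The expected number of violations is $n\cdot O(\lambda/n)+n^2\cdot O(\lambda/n)^2=O(\lambda)$.

Assume (A)–(C). Let $D$ be the set of species that have both flows. By (B), these species are isolated. Let $R$ be the set of edges other than their flows.

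By (B), $R$ falls into groups of one or two edges, and different groups have no species in common. In a group of two, the edges have different species sets: otherwise, by (C), they would be the two flows of one species. Their reaction vectors therefore have different supports and are linearly independent. Hence:

> The reaction vectors of $R$ (one per edge), together with the unit vectors $X_i\in D$, form a basis of $S$.

**Steady states.** Fix $\kappa>0$ and expand $f$ in this basis. A positive $x$ is a steady state if and only if $x_i$ is the positive root of (4) for each $X_i\in D$, and
$$(y'-y)\cdot\log x=\log\frac{\kappa_{y\to y'}}{\kappa_{y'\to y}}\qquad\text{for each edge }y\rightleftharpoons y'\text{ of }R.$$
These conditions are independent linear equations in $\log x$. So a steady state exists, and any two steady states $u,v$ satisfy $\log u-\log v\perp S$.

If also $u-v\in S$, then $\sum_i(u_i-v_i)(\log u_i-\log v_i)=0$, which forces $u=v$. Thus $G_n$ is not multistationary.

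By (A), some unit vector $X_i$ lies in $S$, and then $u_i=v_i$ for any two steady states. Thus $G_n$ has unconditional ACR in $X_i$.

**Deficiency.** The edges of $R$ contain no cycle, because their vectors are independent. The remaining edges end in leaves. So the network is a forest, and
$$\delta=\#\text{edges}-\dim S=(|R|+2|D|)-(|R|+|D|)=|D|.$$
Finally, $\mathbb P(D=\varnothing)=(1-\lambda^2)^n=e^{-n\lambda^2}+o(1)$, and $n\lambda^2=n^7p_n^2$. ∎

*Remark.* The model of [1] corresponds to setting $|2X_i|=2$. This only lowers weights, so (B) and (C) still hold w.h.p. In that model $\mathbb E|D|=n\cdot\lambda\cdot\lambda/n\to0$, so $\delta=0$ w.h.p. throughout the sparse regime.

## 4. Multistationarity and the loss of ACR

In (ii) and (iii) we have $\lambda\to\infty$. So from now on all flows are present. In particular $S=\mathbb R^n$, and nondegeneracy means that the Jacobian is invertible.

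In this section we allow rate constants to be zero. Call a set $U$ of species *split* if, for some $\kappa\ge0$, there are nondegenerate steady states $u,v$ such that

- **(a)** $f_k(x)=1-x_k$ identically, for every $X_k\notin U$;
- **(b)** $u^z\ne v^z$ for every complex $z$ that contains a species of $U$, whether or not $z$ lies on an edge.

By the implicit function theorem, $u$ and $v$ move continuously under small changes of $\kappa$. They remain positive and nondegenerate, and the finitely many inequalities (b) persist. A small change makes every rate constant positive. Therefore:

> **(∗)** If a nonempty set $U$ is split, then the network is nondegenerately multistationary and has unconditional ACR in no species of $U$.

**Lemma 1.** *If $\lambda\to\infty$, then w.h.p. some pair of species is split.*

*Proof.* The edges $X_i\rightleftharpoons2X_i$ have total weight $\lambda$. If one is present, take the least such $i$. The edges $0\rightleftharpoons X_i+X_j$ with $j\neq i$ are independent of those already examined, and have total weight at least $\lambda/2$. By (1), with probability at least $1-e^{-\lambda}-e^{-\lambda/2}$, there are $i\ne j$ for which both edges are present.

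Choose the rate constants
$$X_i\xrightarrow{4}2X_i,\quad 2X_i\xrightarrow{1}X_i,\quad X_i+X_j\xrightarrow{1}0,\quad 0\xrightarrow{6}X_j,\quad X_j\xrightarrow{1}0 .$$
Give $0\to X_k$ and $X_k\to0$ rate constant $1$ for $k\ne i,j$, and give all other reactions rate constant $0$. Then (a) holds for $U=\{X_i,X_j\}$, and
$$f_i=x_i(4-x_i-x_j),\qquad f_j=6-x_j-x_ix_j.$$
These vanish at $(x_i,x_j)=(1,3)$ and $(2,2)$. At these points their Jacobian determinant is $x_i(1+x_i-x_j)$, which equals $-1$ and $2$ respectively. Setting all other coordinates to $1$ gives two nondegenerate steady states. They differ in $x_i$, in $x_j$ and in $x_ix_j$, so (b) holds. ∎

Together with (∗), Lemma 1 proves the multistationarity claims in (ii) and (iii).

**Lemma 2.** *Suppose $U$ is split, and a proper edge of the network contains a species of $U$. Let $U'$ consist of $U$ and all species of that edge. Then $U'$ is split.*

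*Proof.* Orient the edge as $y\to y'$ so that $y$ contains a species of $U$, and put $d=y'-y$. Raise the rate constant of this reaction by a small $\varepsilon>0$, and keep writing $u,v$ for the perturbed steady states.

Condition (a) still holds outside $U'$. Condition (b) still holds for complexes that meet $U$, and in particular $u^y\ne v^y$. For $X_k\notin U$, the equation $f_k=0$ now gives
$$u_k=1+d_k\,\varepsilon u^y,\qquad v_k=1+d_k\,\varepsilon v^y.$$
So if a complex $z$ meets $U'$ but not $U$, then
$$u^z=P(\varepsilon u^y),\qquad v^z=P(\varepsilon v^y),\qquad\text{where }P(t)=\prod_k(1+d_kt)^{z_k}.$$
The polynomial $P$ does not depend on $\varepsilon$. It is nonconstant, because $d_k\neq0$ for $X_k\in U'\setminus U$. Hence it is strictly monotone on some interval $[0,t_0]$. For small $\varepsilon$, the numbers $\varepsilon u^y$ and $\varepsilon v^y$ are distinct points of this interval, so $u^z\ne v^z$. ∎

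**Proof of (iii).** It suffices to show that, w.h.p., every partition of the species into two nonempty parts is *crossed*, meaning that some proper edge has species in both parts. Indeed, Lemma 2 then enlarges the pair from Lemma 1 until the set of all species is split, and (∗) applies.

Suppose the smaller part has $s$ species. The crossing edges with exactly one species in that part have weight $s\,m(n-s)$. By (1), the probability that some partition is not crossed is at most
$$\Sigma=\sum_{1\le s\le n/2}\binom ns e^{-s\,m(n-s)}.$$

Since $m(n-s)\ge5\lambda/2$, we have $\Sigma\le\sum_{s\ge1}(ne^{-5\lambda/2})^s$. This tends to $0$ when $\lambda\ge\log(n-2)$, which already proves part (iii) as stated in [8].

For the sharp constant, write $\frac{17}2\lambda=\log n+\omega$ with $\omega\to\infty$. Put $\theta=(1-\frac{s+2}n)^3$, so that $\theta\ge\frac19$. We have $n^{1-\theta}\le 2s$:

- if $s\ge n^{8/9}$, because $1-\theta\le\frac89$;
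- if $s<n^{8/9}$, because $1-\theta\le 3(s+2)/n\le9n^{-1/9}$, and so $n^{1-\theta}\le2$.

By (3) and $\binom ns\le(en/s)^s$,
$$\Sigma\le\sum_{1\le s\le n/2}\left(\frac{e\,n^{1-\theta}}{s}\,e^{-\theta\omega}\right)^s\le\sum_{s\ge1}\left(2e^{1-\omega/9}\right)^s\longrightarrow0.\qquad∎$$

## 5. ACR in the window: proof of (ii)

Multistationarity was proved in §4. By (4), an isolated species has the same value at all steady states. It remains to show that steady states exist for every $\kappa>0$, and that w.h.p. some species is isolated.

**Steady states exist.** Let $x\ge0$. If $x_i=0$, every reaction that consumes $X_i$ has rate zero, so $f_i(x)\ge\kappa_{0\to X_i}>0$.

No reaction with a bimolecular source increases the number of molecules, and each $2X_i\to0$ decreases it. So, for some constants $C,\eta>0$,
$$\sum_i f_i(x)\le C\Big(1+\sum_i x_i\Big)-\eta\sum_i x_i^2 .$$
This is negative when $\sum_i x_i=M$ and $M$ is large.

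Thus $f$ points strictly inward on every facet of the simplex $\Delta=\{x\ge0:\sum_i x_i\le M\}$. By compactness, $x\mapsto x+\varepsilon f(x)$ maps $\Delta$ into itself for small $\varepsilon>0$. Brouwer's theorem gives a zero of $f$ in $\Delta$. It lies on no facet, so it is positive.

**Some species is isolated.** All flows are present, so a species is isolated exactly when all non-flow edges containing it are absent. Let $q$ be the probability of this event.

Each of these edges has weight at most $\lambda/n$. By (2) and (3), their total weight is at most $\frac{17}2\lambda+O(\lambda/n)$. Since $1-w\ge e^{-w-w^2}$ for $0\le w\le\frac12$, and $\lambda\le\log n$,
$$nq\ge n\exp\left(-\tfrac{17}2\lambda-o(1)\right)\ge\exp\left(\tfrac{17}2c(n)-o(1)\right)\longrightarrow\infty.$$

Two given species are both isolated with probability $q^2/r$, where $r$ is the probability that no edge contains both. By (2), $r\ge1-O(\lambda/n)$. If $N$ is the number of isolated species, Chebyshev's inequality gives
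$$\mathbb P(N=0)\le\frac{\operatorname{Var}N}{(\mathbb EN)^2}\le\frac1{nq}+\frac1r-1\longrightarrow0 .$$
This proves (ii) and completes the proof of the theorem. ∎
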